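\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Rel}{Re}
\DeclareMathOperator{\conv}{conv}

\title{A Short Proof of Interlacing for Ehrhart Polynomials of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higashitani, Kummer and Micha{\l}ek proved that the Ehrhart polynomials of
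several families of reflexive polytopes, most of them coming from graphs,
vanish only on the line $\Rel x=-\frac12$. We give a short proof of their
theorems, including the interlacing statements. We count lattice points
directly, and we locate the roots by the positivity of one bilinear pairing.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the roots of the Ehrhart polynomial $H_G$ of the symmetric
edge polytope of a graph $G$. For a tree they lie on the line
$R=\{x\in\CC:\Rel x=-\frac12\}$, as shown by Kirschenhofer, Peth\H{o} and
Tichy \cite{KPT} and by Bump, Choi, Kurlberg and Vaaler \cite{BCKV}. Matsui et
al.\ \cite{MHNOH} conjectured the same for complete graphs and for bipartite
graphs of type $(2,n)$. Higashitani, Kummer and Micha{\l}ek \cite{HKM} proved
both conjectures. They also treated $K_{3,n}$ and two further families of
polytopes.

Most of the work in \cite{HKM} goes into the bipartite graphs. For $K_{3,n}$
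the Ehrhart series is obtained from a Gr\"obner basis and a recursion with seven
cases, and the relations that yield interlacing are verified by computer. For
arbitrary graphs of type $(2,n)$ there is a separate deformation argument. It
rests on a theorem of Rodriguez-Villegas \cite{RV} and on six lemmas about an
auxiliary hypergeometric family. Later, Higashitani, Jochemko and Micha{\l}ek
\cite{HJM} found the Ehrhart series of every complete bipartite graph, using
Gr\"obner bases and half-open triangulations. Other approaches to such series
use interior polynomials \cite{OT} or dissections by spanning trees \cite{KT}.
K\"olbl \cite{Kol} extended the method of \cite{HKM} to further complete
multipartite graphs.

The proof below needs no Gr\"obner bases, triangulations, deformations or
computer algebra. It has three steps.
\begin{enumerate}
\item Count lattice points by the signs of their coordinates. For a complete
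bipartite graph this works because the polytope is a hyperplane section of a
product of two cross polytopes. We obtain the formula of \cite{HJM} in about a
page (Lemma \ref{lem:count} and Proposition \ref{prop:series}).
\item Write the series in the variable $u=\frac{1+t}{1-t}$. The relations we
need can then be checked by comparing at most three coefficients.
\item Apply to these relations a symmetric bilinear pairing whose positivity
implies interlacing (Lemma \ref{lem:pairing}).
\end{enumerate}
This gives all the main results of \cite{HKM}. The roots of the Ehrhart
polynomial lie on $R$ for:
\begin{itemize}
\item complete graphs, root polytopes of type C and dual Stasheff polytopes,
and consecutive members of each family interlace (Corollary \ref{cor:families});
\item the graphs $K_{3,n}$, whose polynomials are interlaced by those of
$K_{2,n}$ (Theorem \ref{thm:3n});
\item all bipartite graphs of type $(2,n)$ (Theorem \ref{thm:2n}).
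\end{itemize}
We take as known only Ehrhart's theorem, Lagrange inversion and some textbook
formulas for Jacobi polynomials. The last two play no role for bipartite
graphs. We do not address the conjecture of \cite{HKM} on arbitrary complete
multipartite graphs.

Several of the ideas are borrowed. The plan of deriving interlacing from
relations with nonnegative coefficients is that of \cite{HKM}, where the
relations \eqref{eq:cross} and \eqref{eq:rel1} and three instances of
\eqref{eq:jacrec} appear. Expansions in the Ehrhart polynomials of cross
polytopes are used in \cite{Kol}, and the case $m=2$ of \eqref{eq:quasi} is due
to Hachimori, Higashitani and Yamada \cite{HHY}. The constant term computation
in Proposition \ref{prop:series} is an algebraic form of a double count of
colorings in \cite{HJM}. The pairing is a form of the Christoffel--Darboux
kernel, and Lemma \ref{lem:pairing} is a classical fact about positive real
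functions, which we reprove.

\section{Preliminaries}

\subsection{Polytopes and their series}

For a graph $G$ with vertex set $V$, let $P_G\subset\RR^V$ be the convex hull
of the origin and the vectors $\pm(e_i-e_j)$, where $ij$ is an edge. The Ehrhart
polynomial $H_P$ of a lattice polytope $P$ has degree $\dim P$, and $H_P(k)$ is
the number of lattice points of $kP$ for integers $k\ge0$. We write $H_G$ for
$H_{P_G}$ and $H_{a,b}$ for $H_{K_{a,b}}$. Throughout,
\[
z=2x+1,\qquad u=\frac{1+t}{1-t},
\]
so that $R$ is given by $\Rel z=0$ and $u^2-1=4t/(1-t)^2$. For $f\in\RR[x]$
define $\widehat f$ by
\[
\sum_{k\ge0}f(k)t^k=\frac{\widehat f(u)}{1-t}.
\]
The map $f\mapsto\widehat f$ sends $\binom xj$ to $(\frac{u-1}2)^j$, so it is a
linear bijection $\RR[x]\to\RR[u]$ that preserves degrees. Applying
$2t\frac{d}{dt}+1$ to the definition gives
\begin{equation}\label{eq:z}
\widehat{zf}=u\widehat f+(u^2-1)\frac{d\widehat f}{du}.
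\end{equation}
If $0\in P$, then $\widehat H_P=\sum_v t^{\nu(v)}$, where $v$ runs over the
lattice points of $\bigcup_k kP$ and $\nu(v)$ is the least integer $k\geq 0$
with $v\in kP$.

For a vector $v$, let $\sigma(v)=\sum v_i$ and $\|v\|=\sum|v_i|$, and write
$v=v^+-v^-$ for its decomposition into positive and negative parts. Let
$\Delta_a=\conv(e_1,\dots,e_{a+1})\subset\RR^{a+1}$.

\begin{lem}\label{lem:count}
For real $p,q\ge0$ we have
\[
p\Delta_a-q\Delta_a=\{v\in\RR^{a+1}:\sigma(v)=p-q,\ \|v\|\le p+q\}.
\]
If $p$ and $q$ are integers, the number of lattice points in this set is
\[
D_a(p,q)=\sum_{i=0}^a\binom ai\binom pi\binom{q+a-i}{a-i}.
\]
\end{lem}

\begin{proof}
The inclusion $\subseteq$ is clear. When $\sigma(v)=p-q$, the three conditions
$\|v\|\le p+q$, $\|v^+\|\le p$ and $\|v^-\|\le q$ are equivalent. If they hold,
adding $(p-\|v^+\|)e_1$ to both $v^+$ and $v^-$ shows that
$v\in p\Delta_a-q\Delta_a$.

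The last coordinate of $v$ is determined by the others. Deleting it increases
neither of $\|v^+\|$, $\|v^-\|$ and leaves at least one of them unchanged. So we
are counting the $w\in\ZZ^a$ with $\|w^+\|\le p$ and $\|w^-\|\le q$. Choose the
$i$ positions of the positive entries of $w$, then their values, and then the
remaining entries. These choices give the three factors.
\end{proof}

We shall sum these numbers using
$\binom pi\binom{p+r}r=\binom{i+r}i\binom{p+r}{i+r}$, that is,
\begin{equation}\label{eq:sum}
\sum_{p\ge0}\binom pi\binom{p+r}{r}t^p=\binom{i+r}{i}\frac{t^i}{(1-t)^{i+r+1}}.
\end{equation}

\subsection{Interlacing and a pairing}

\begin{df}[interlacing, pairing]
Let $f,g\in\RR[x]$. We say that $g$ \emph{interlaces} $f$ if $\deg f=\deg g+1$,
both have all their roots on $R$, and the imaginary parts $r_i$ of the roots of
$f$ and $s_i$ of the roots of $g$ can be ordered as
$r_1\le s_1\le r_2\le\dots\le r_{\deg f}$. The \emph{pairing} of $f$ and $g$ is
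the function
\[
\pair fg=\frac{\Rel\bigl(f(x)\overline{g(x)}\bigr)}{\Rel z}
\qquad\text{on }\CC\setminus R.
\]
\end{df}

Inequalities between such functions are meant to hold at every point of
$\CC\setminus R$. The pairing is symmetric and $\RR$-bilinear, and
\begin{equation}\label{eq:rules}
\pair{zf}{f}=|f|^2,\qquad \pair{zf}{zg}=|z|^2\pair fg.
\end{equation}

\begin{lem}\label{lem:pairing}
If $\pair fg>0$, then all roots of $f$ and $g$ lie on $R$. If also
$\deg f=\deg g+1$, then $g$ interlaces $f$.
\end{lem}

\begin{proof}
The pairing would vanish at a root outside $R$, which proves the first claim.

The real part of $\varphi=f/g$ has the sign of $\Rel z$. By continuity,
$\psi(y)=-\mathrm i\,\varphi(-\frac12+\mathrm iy)$ is real for real $y$ other
than poles. Near a zero or pole $x_0\in R$ we have
$\varphi(x)\sim c(x-x_0)^m$. Since $\Rel\varphi>0$ to the right of $R$,
necessarily $m=\pm1$ and $c>0$. Hence $\psi$ passes from negative to positive at
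each zero and from positive to negative at each pole, so zeros and poles
alternate along $R$. There is one more zero than there are poles. Restoring the
common roots of $f$ and $g$ preserves the weak inequalities in the definition.
\end{proof}

\begin{lem}\label{lem:three}
Let $f_0=1$, $f_1=z$ and $f_{d+1}=a_dzf_d+b_df_{d-1}$ for $d\ge1$, where
$a_d>0$ and $b_d\ge0$. Then $\pair{f_{d+1}}{f_d}>0$ for all $d\ge0$.
\end{lem}

\begin{proof}
We have $\pair{f_1}{f_0}=1$. If $\pair{f_d}{f_{d-1}}>0$, then $|f_d|^2>0$, and so
\[
\pair{f_{d+1}}{f_d}=a_d|f_d|^2+b_d\pair{f_d}{f_{d-1}}>0.\qedhere
\]
\end{proof}

\section{Families with a three-term recurrence}

\begin{exm}[Trees]\label{ex:trees}
Define $M_d\in\RR[x]$ by $\widehat M_d=u^d$ for $d\geq0$, so that $M_d(0)=1$,
and put $M_{-1}=0$. By \eqref{eq:z} and Lemma \ref{lem:three},
\begin{equation}\label{eq:cross}
zM_d=(d+1)M_{d+1}-dM_{d-1}\qquad\text{and}\qquad\pair{M_{d+1}}{M_d}>0
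\qquad(d\ge0).
\end{equation}
Suppose that a vertex $i$ of a graph $G$ has exactly one neighbor $j$. For
$|h|\le k$, the points of $kP_G$ with $i$th coordinate $h$ form the set
$h(e_i-e_j)+(k-|h|)P_{G-i}$. As $\sum_{h\in\ZZ}t^{|h|}=u$, we get
\begin{equation}\label{eq:leaf}
\widehat H_G=u\,\widehat H_{G-i}.
\end{equation}
In particular $H_G=M_d$ for a tree with $d$ edges, and $H_{1,d}$ interlaces
$H_{1,d+1}$.
\end{exm}

The next three families can be handled together. For $\alpha\ge-\frac12$ let
$J_d=J_d^\alpha$ be the Jacobi polynomial $P_d^{(\alpha,\alpha)}(u)$, scaled so
that $J_d(1)=1$. In particular $J_d^{-1/2}$ is the Chebyshev polynomial $T_d$.
With this scaling, the standard formulas
\cite[(4.3.2), (4.5.1), (4.5.7)]{Sz} read
\begin{gather}
J_d(u)=\binom{d+\alpha}{d}^{-1}\sum_{i=0}^d\binom{d+\alpha}{i}
\binom{d+\alpha}{d-i}\frac{t^i}{(1-t)^d},\label{eq:jac}\\
(d+2\alpha+1)J_{d+1}=(2d+2\alpha+1)uJ_d-dJ_{d-1}\qquad(d\ge1),\label{eq:jac2}\\
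(u^2-1)J_d'=d(uJ_d-J_{d-1})\qquad(d\ge1).\label{eq:jac3}
\end{gather}

\begin{prop}\label{prop:jacobi}
Fix $\alpha\ge-\frac12$ and define $f_d$ by $\widehat f_d=J_d^\alpha$. Then
$f_d$ interlaces $f_{d+1}$ for all $d\ge0$.
\end{prop}

\begin{proof}
We have $f_0=1$ and $f_1=z$. By \eqref{eq:z} and \eqref{eq:jac3},
$\widehat{zf_d}=(d+1)uJ_d-dJ_{d-1}$. Using this to eliminate $uJ_d$ from
\eqref{eq:jac2} gives
\begin{equation}\label{eq:jacrec}
(d+1)(d+2\alpha+1)f_{d+1}=(2d+2\alpha+1)zf_d+d(d+2\alpha)f_{d-1}.
\end{equation}
Now apply Lemmas \ref{lem:three} and \ref{lem:pairing}.
\end{proof}

The Ehrhart series in the following examples are known, and \cite{HKM} quotes
them from earlier work (see \cite{BHV,ABHPS} for the first two). We derive them
only to keep the note self-contained.

\begin{exm}[Complete graphs]
The polytope of $K_{d+1}$, which is the root polytope of type A, is
$\Delta_d-\Delta_d$. Thus $H_{K_{d+1}}(k)=D_d(k,k)$. By \eqref{eq:sum} and
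\eqref{eq:jac},
\[
\widehat H_{K_{d+1}}=\sum_i\binom di^2\frac{t^i}{(1-t)^d}=J_d^0.
\]
\end{exm}

\begin{exm}[Root polytopes of type C]
The roots $\pm2e_i$ and $\pm e_i\pm e_j$ generate the lattice of all
$v\in\ZZ^d$ with $\|v\|$ even. Their convex hull $\mathbf C_d$ is given by
$\|v\|\le2$. Put $t=s^2$ and $\rho=\frac{1+s}{1-s}$, so that
$u=\frac12(\rho+\rho^{-1})$. Taking the even part in $s$ of
$\sum_{v\in\ZZ^d}s^{\|v\|}=\rho^d$, we get
\[
\widehat H_{\mathbf C_d}=\tfrac12(\rho^d+\rho^{-d})=T_d(u)=J_d^{-1/2}.
\]
\end{exm}

\begin{exm}[Dual Stasheff polytopes]
Let $\mathrm{St}_d\subset\RR^d$ be the convex hull of the $-e_i$ and the
interval vectors $e_i+\dots+e_j$ with $i\le j$. The least total weight needed to
write $w\ge0$ as a nonnegative combination of interval vectors is
$\ell(w)=\sum_{i=1}^d(w_i-w_{i-1})^+$, where $w_0=0$. Indeed, $\ell$ is
sublinear and equals $1$ on interval vectors, and the components of the level
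sets $\{i:w_i>h\}$, $h\ge 0$, attain this weight. So $v\in k\,\mathrm{St}_d$ if
and only if $\ell(w)+\|w-v\|\le k$ for some $w\ge v^+$. Raising one coordinate
of $w$ by $\varepsilon$ lowers $\ell(w)$ by at most $\varepsilon$. Hence $w=v^+$
is optimal, and $\nu(v)=\ell(v^+)+\|v^-\|$.

Let $Z$, $N$ and $S$ be the sums of $s^dt^{\nu(v)}$ over all $d\ge0$ and all
$v\in\ZZ^d$ with arbitrary, nonnegative and positive entries, respectively. Put
$\xi=\frac1{1-t}$ and $\eta=\frac t{1-t}=\xi-1$. Cutting $v$ at its nonpositive
entries gives $Z=S/(1-s\xi S)$ and $N=S/(1-sS)$. Therefore
\[
S=\frac{Z}{1+s\xi Z},\qquad N=\frac{Z}{1+s\eta Z}.
\]
Adding $1$ to every entry gives $S-1=t(N-1)$, or $\xi S-\eta N=1$. It follows
that $Z=(1+s\xi Z)(1+s\eta Z)$. Lagrange inversion for $sZ$, together with
\eqref{eq:jac}, yields
\[
\widehat H_{\mathrm{St}_d}=[s^d]Z
=\frac1{d+1}\sum_i\binom{d+1}{i}\binom{d+1}{d-i}\eta^i\xi^{d-i}=J_d^1.
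\]
\end{exm}

Proposition \ref{prop:jacobi} with $\alpha=0,-\frac12,1$ now gives the
following.

\begin{cor}\label{cor:families}
All roots of $H_{K_{d+1}}$, $H_{\mathbf C_d}$ and $H_{\mathrm{St}_d}$ lie on
$R$. In each of the three families, every polynomial interlaces the next one.
\end{cor}

\section{Bipartite graphs}

\subsection{Complete bipartite graphs}

We begin with a direct proof of \cite[Thm.~4.1]{HJM}.

\begin{prop}\label{prop:series}
For all $a,b\ge0$,
\[
\widehat H_{a+1,b+1}=\sum_{i=0}^{\min(a,b)}\binom{2i}i\binom ai\binom bi
\Bigl(\frac{u^2-1}4\Bigr)^iu^{a+b+1-2i}.
\]
\end{prop}

\begin{proof}
The polytope of $K_{a+1,b+1}$ is $P=\conv(Q\cup-Q)$, where
$Q=\Delta_a\times(-\Delta_b)$. So $kP$ is the union of the sets
\[
pQ-qQ=(p\Delta_a-q\Delta_a)\times(q\Delta_b-p\Delta_b)
\]
over all real $p,q\ge0$ with $p+q=k$. By Lemma \ref{lem:count},
\[
kP=\{(v,w):\ \sigma(v)+\sigma(w)=0,\ \|v\|\le k,\ \|w\|\le k\}.
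\]
For a lattice point $(v,w)$ of $kP$ there is exactly one pair of integers
$p,q\ge0$ with $p-q=\sigma(v)$ and $p+q\in\{k-1,k\}$. Both $\|v\|$ and $\|w\|$
have the parity of $p+q$, so the bound $k$ on them is equivalent to the bound
$p+q$. Therefore
\[
H_{a+1,b+1}(k)=\sum_{p+q\in\{k-1,k\}}D_a(p,q)D_b(q,p),
\]
and the Ehrhart series is $(1+t)\sum_{p,q\geq0}D_a(p,q)D_b(q,p)t^{p+q}$. Insert
the formula of Lemma \ref{lem:count}, with index $i$ for $D_a$ and $j$ for
$D_b$. The sums over $p$ and over $q$ separate, and each is an instance of
\eqref{eq:sum}. The series becomes $(1+t)h(t)/(1-t)^{a+b+2}$, where
\[
h(t)=\sum_{i,j}\binom ai\binom bj\binom{b-j+i}{i}\binom{a-i+j}{j}t^{i+j}.
\]

Expanding both factors in powers of $t$ shows that $h(t)$ is the constant term
in $X,Y$ of
\[
\bigl((1+X)+t(1+Y)\bigr)^a\,\bigl((1+Y^{-1})+t(1+X^{-1})\bigr)^b.
\]
With $L=X+tY$, this product equals $(1+t+L)^a(1+t+\frac L{XY})^b$. The constant
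term of $L^i(\frac L{XY})^j$ is $\binom{2i}it^i$ if $i=j$, and it is zero
otherwise by homogeneity. Thus
$h(t)=\sum_i\binom{2i}i\binom ai\binom bi\,t^i(1+t)^{a+b-2i}$, which is the
claim.
\end{proof}

Take $b=n-1$ and $a=1,2$, and replace each $u^d$ by $M_d$. For $n\ge1$ we obtain
\begin{align}
2H_{2,n}&=(n+1)M_{n+1}-(n-1)M_{n-1},\label{eq:H2}\\
16H_{3,n}&=(3n^2+7n+6)M_{n+2}-(n-1)(6n+4)M_n\label{eq:H3}\\
&\qquad+3(n-1)(n-2)M_{n-2}.\notag
\end{align}

\begin{prop}\label{prop:relations}
Let $n\ge1$, and put $A=3n^2+7n+6$, $B=9n^2+23n+14$ and $C=n^2+11n+6$. Then
\begin{align}
2H_{2,n}&=zM_n+M_{n-1},\label{eq:rel1}\\
2(n+1)H_{2,n+1}&=2zH_{2,n}+(n+1)M_n+(n-1)zM_{n-1},\label{eq:rel2}\\
16(n+1)(n+2)H_{3,n}&=2A\,zH_{2,n}+B\,M_n+C\,zM_{n-1}.\label{eq:rel3}
\end{align}
\end{prop}

\begin{proof}
Relation \eqref{eq:rel1} follows from \eqref{eq:H2} and \eqref{eq:cross}. For
\eqref{eq:rel2}, take \eqref{eq:rel1} with $n+1$ in place of $n$ and eliminate
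$M_{n+1}$ by \eqref{eq:H2}.

By \eqref{eq:cross}, \eqref{eq:H2} and \eqref{eq:H3}, both sides of
\eqref{eq:rel3} are linear combinations of $M_{n+2}$, $M_n$ and $M_{n-2}$. The
coefficient of $M_{n+2}$ is $(n+1)(n+2)A$ on both sides. The coefficients of
$M_{n-2}$ agree because
\[
(n-1)A-C=3(n-2)(n+1)(n+2).
\]
So the difference of the two sides is a scalar multiple of $M_n$. At $x=0$ all
the polynomials involved equal $1$, and $2A+B+C=16(n+1)(n+2)$. Hence the
difference is zero.
\end{proof}

\begin{thm}\label{thm:3n}
For $n\ge1$, all roots of $H_{2,n}$ and $H_{3,n}$ lie on $R$. The polynomial
$H_{2,n}$ is interlaced by $H_{1,n}=M_n$ and by $zM_{n-1}$, and it interlaces
both $H_{2,n+1}$ and $H_{3,n}$.
\end{thm}

\begin{proof}
By \eqref{eq:rel1}, \eqref{eq:rules} and \eqref{eq:cross},
\begin{align*}
2\pair{H_{2,n}}{M_n}&=|M_n|^2+\pair{M_n}{M_{n-1}}>0,\\
2\pair{H_{2,n}}{zM_{n-1}}&=|z|^2\pair{M_n}{M_{n-1}}+|M_{n-1}|^2>0.
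\end{align*}
Also $\pair{H_{2,n}}{zH_{2,n}}=|H_{2,n}|^2\ge0$. Pairing \eqref{eq:rel2} and
\eqref{eq:rel3} with $H_{2,n}$ therefore gives $\pair{H_{2,n+1}}{H_{2,n}}>0$
and $\pair{H_{3,n}}{H_{2,n}}>0$. Apply Lemma \ref{lem:pairing}.
\end{proof}

\subsection{Arbitrary graphs of type $(2,n)$}

\begin{thm}\label{thm:2n}
For every subgraph $G$ of $K_{2,n}$, all roots of $H_G$ lie on $R$.
\end{thm}

\begin{proof}
In the part of size $n$, let $d$ vertices have positive degree, and let $m\le d$
of them have degree two. Isolated vertices do not affect $H_G$, and we remove
the $d-m$ vertices of degree one by \eqref{eq:leaf}. If $m=0$, then $H_G=M_d$
and Example \ref{ex:trees} applies. Otherwise
$\widehat H_G=u^{d-m}\widehat H_{2,m}$, so \eqref{eq:H2} shows that $H_G$ equals
\[
F=\tfrac12\bigl((m+1)M_{d+1}-(m-1)M_{d-1}\bigr).
\]
By \eqref{eq:cross},
\begin{equation}\label{eq:quasi}
2(d+1)F=(m+1)zM_d+(2d+1-m)M_{d-1}.
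\end{equation}
Both coefficients are positive. Hence $\pair F{M_d}>0$, and Lemma
\ref{lem:pairing} applies.
\end{proof}

\begin{rem}
In \cite{HKM}, Theorem \ref{thm:2n} is deduced from an auxiliary statement with
a real parameter. In our notation it says that, for $d\ge1$, the roots of $F$
lie on $R$ when $-1\le m\le2d+1$, and for even $d$ also when $2d+1<m\le2d+5$.
The proof above covers the first range, since there the coefficients in
\eqref{eq:quasi} are nonnegative and not both zero. The second range does not
occur for these graphs, but the pairing handles it as well.

Let $d$ be even. Iterating \eqref{eq:cross} gives
$d\pair{M_d}{M_{d-1}}=\sum_{j<d}|M_j|^2$ and an expansion
$M_{d-1}=z(\lambda_0M_0+\lambda_2M_2+\dots+\lambda_{d-2}M_{d-2})$. The numbers
$\tau_d=\sum\lambda_j^2$ satisfy $\tau_2=1$ and
$\tau_{d+2}=(1+d^2\tau_d)/(d+1)^2$, so $d\tau_d<\frac{d+3}2$ by induction. The
Cauchy--Schwarz inequality now gives
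$|M_{d-1}|^2<\frac{d+3}2|z|^2\pair{M_d}{M_{d-1}}$. Pairing \eqref{eq:quasi} with
$zM_{d-1}$, we obtain
\[
\pair F{zM_{d-1}}>\frac{2d+5-m}{2(d+3)}\,|M_{d-1}|^2\ge0
\qquad\text{for }-1<m\le2d+5.
\]
\end{rem}

\begin{thebibliography}{MHNOH}

\bibitem[ABHPS]{ABHPS}
F.~Ardila, M.~Beck, S.~Ho\c{s}ten, J.~Pfeifle and K.~Seashore,
\emph{Root polytopes and growth series of root lattices},
SIAM J. Discrete Math. \textbf{25} (2011), 360--378.

\bibitem[BCKV]{BCKV}
D.~Bump, K.-K.~Choi, P.~Kurlberg and J.~Vaaler,
\emph{A local Riemann hypothesis, I},
Math. Z. \textbf{233} (2000), 1--19.

\bibitem[BHV]{BHV}
R.~Bacher, P.~de la Harpe and B.~Venkov,
\emph{S\'eries de croissance et polyn\^omes d'Ehrhart associ\'es aux r\'eseaux
de racines},
Ann. Inst. Fourier \textbf{49} (1999), 727--762.

\bibitem[HHY]{HHY}
M.~Hachimori, A.~Higashitani and Y.~Yamada,
\emph{The root distributions of Ehrhart polynomials of free sums of reflexive
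polytopes}, arXiv:2110.03579.

\bibitem[HJM]{HJM}
A.~Higashitani, K.~Jochemko and M.~Micha{\l}ek,
\emph{Arithmetic aspects of symmetric edge polytopes},
Mathematika \textbf{65} (2019), 763--784.

\bibitem[HKM]{HKM}
A.~Higashitani, M.~Kummer and M.~Micha{\l}ek,
\emph{Interlacing Ehrhart polynomials of reflexive polytopes},
Selecta Math. (N.S.) \textbf{23} (2017), 2977--2998; arXiv:1612.07538.

\bibitem[K]{Kol}
M.~K\"olbl,
\emph{On a conjecture concerning the roots of Ehrhart polynomials of symmetric
edge polytopes from complete multipartite graphs}, arXiv:2404.02136.

\bibitem[KPT]{KPT}
P.~Kirschenhofer, A.~Peth\H{o} and R.~F.~Tichy,
\emph{On analytical and Diophantine properties of a family of counting
polynomials},
Acta Sci. Math. (Szeged) \textbf{65} (1999), 47--59.

\bibitem[KT]{KT}
T.~K\'alm\'an and L.~T\'othm\'er\'esz,
\emph{Ehrhart theory of symmetric edge polytopes via ribbon structures},
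arXiv:2201.10501.

\bibitem[MHNOH]{MHNOH}
T.~Matsui, A.~Higashitani, Y.~Nagazawa, H.~Ohsugi and T.~Hibi,
\emph{Roots of Ehrhart polynomials arising from graphs},
J. Algebraic Combin. \textbf{34} (2011), 721--749.

\bibitem[OT]{OT}
H.~Ohsugi and A.~Tsuchiya,
\emph{The $h^*$-polynomials of locally anti-blocking lattice polytopes and their
$\gamma$-positivity}, arXiv:1906.04719.

\bibitem[RV]{RV}
F.~Rodriguez-Villegas,
\emph{On the zeros of certain polynomials},
Proc. Amer. Math. Soc. \textbf{130} (2002), 2251--2254.

\bibitem[Sz]{Sz}
G.~Szeg\H{o},
\emph{Orthogonal Polynomials}, 4th ed.,
Amer. Math. Soc. Colloq. Publ. \textbf{23}, 1975.

\end{thebibliography}
\end{document}
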